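\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\ho}{\mathrm{h}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Vect}{\mathsf{Vec}}
\newcommand{\TwoVec}{\mathsf{2Vec}}
\newcommand{\TwoSlice}{\mathsf{2Slice}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
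\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}

\begin{document}
\title{A short proof of Tannaka--Krein reconstruction\\ for fusion 2-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Green's theorem that fusion 2-categories with a fiber 2-functor are equivalent, contravariantly and symmetric monoidally, to finite semisimple 2-Hopf algebras. The underlying 2-category is recovered by a representability argument. Duals are then matched with antipodes in the homotopy 1-category, so that no antipode modification has to be constructed.

The proof also shows that a 2-Hopf algebra is automatically rigid with invertible antipode, and that a fiber 2-functor is automatically locally faithful.
\end{abstract}

\section{Introduction}
Tannaka--Krein duality identifies a fusion category carrying a monoidal functor $F$ to vector spaces with the modules over the semisimple Hopf algebra $\End(F)$; see \cite{JS,EGNO}. One categorical level higher, the two sides become the fusion 2-categories of Douglas and Reutter \cite{DR} and the Hopf categories, or \emph{2-Hopf algebras}, of Crane and Frenkel \cite{CF} and Neuchl \cite{Neu}. The corresponding duality was conjectured by Baez and Neuchl \cite{BN} and established by Green \cite{Gre}.

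To state it, let $\TwoSlice$ be the full subcategory of $\mathsf{3Vec}/\TwoVec$ on the pairs $(\cC,\cF)$ with $\cC$ a finite semisimple 2-category and $\cF\colon\cC\to\TwoVec$ locally faithful. Let $\TwoSlice^\otimes$ be the variant in which $\cC$, $\cF$ and all morphisms are monoidal. A multifusion category $A$ gives an object $\Mod(A)$ of $\TwoSlice$ through its forgetful 2-functor $\cU_A$.

\begin{thm*}
The assignments $(\cC,\cF)\mapsto\End(\cF)$ and $A\mapsto(\Mod(A),\cU_A)$ are inverse symmetric monoidal equivalences of 2-categories, contravariant on 1-morphisms, between
\begin{enumerate}
\item[(1)] $\TwoSlice$ and multifusion categories;
\item[(2)] $\TwoSlice^\otimes$ and 2-bialgebras whose underlying monoidal category is multifusion;
\item[(3)] fusion 2-categories with a monoidal 2-functor to $\TwoVec$, and 2-Hopf algebras.
\end{enumerate}
In each case the unit and counit are the tautological maps $\cC\to\Mod(\End(\cF))$ and $A\to\End(\cU_A)$.
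\end{thm*}

Part (3) is the main theorem of \cite{Gre}, Theorem 3.14 there, and parts (1) and (2) are the equivalences from which it is obtained. The wording in the introduction of \cite{Gre} leaves ``fusion'' and ``monoidal'' implicit on the slice side. They cannot be dropped, since the Fibonacci category occurs in (1) and has no counit. Rigidity is also necessary in (1) and (2), because $\End(\cF)$ is always rigid. In (3) we do not assume rigidity of the 2-Hopf algebra, invertibility of its antipode, or local faithfulness of the 2-functor. All three are proved.

Section \ref{OneCat} contains two lemmas about ordinary monoidal categories, and Section \ref{TwoCat} proves the theorem. Appendix \ref{App} reproves two known statements used along the way, so that no result of \cite{Gre} is assumed.

\subsection{Prior work}
The only earlier proof we know is Green's. It obtains (1) from the triequivalence between multifusion categories and finite semisimple 2-categories, together with the double centralizer theorem. For (3) it chooses a dual 2-functor and a Sweedler isomorphism, writes down an antipode, and checks by large diagrams that the antipode constraint is a modification and is natural. None of these steps occurs below. We keep from \cite{Gre} the truncated slice, the use of the Yoneda lemma, and the passage from (1) to (2) through algebra objects.

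The tools we use instead have their own history. Representability is due to Douglas and Reutter \cite[Proposition 1.4.11]{DR}; our proof of it adapts Ostrik's argument \cite{Ost}, and Proposition \ref{Objects} is a variant of \cite[Theorem 1.4.9]{DR}. Elgueta \cite{Elg} represented the forgetful 2-functor of a 2-group with a view to reconstruction, and D\'ecoppet \cite[\S4]{DecM} obtained internal Homs from representability. The lemmas of Section \ref{OneCat} are versions of results on fusion operators in \cite{BLV,CLS}. Testing the Hopf condition on a shear map is also familiar in higher algebra \cite{JFR}, \cite[Appendix C]{Hes}. Lemma \ref{Rigid} combines the description of rigidity by adjoints of module functors, as in \cite{BJS}, with the usual formula for the inverse antipode of a Hopf $*$-algebra. Our contribution is to show that these tools suffice.

\subsection{The Reconstruction Procedure}
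\begin{enumerate}
\item Represent $\cF$ by an object. A second use of representability gives $\cC\to\Mod(\End(\cF))$ a right adjoint, which turns out to be an inverse.
\item Compute the morphisms of any number of variables in $\TwoSlice$ by the Yoneda lemma. This gives (1), and taking algebra objects gives (2).
\item Observe that having duals and having an antipode are properties of homotopy 1-categories. There, each is equivalent to invertibility of the shear map. This gives (3).
\end{enumerate}

\subsection{Notation and Conventions}
We work over an algebraically closed field of characteristic zero, the setting of \cite{DR} and of the results on which \cite{Gre} relies. In characteristic $p$ the theorem fails, since the unit module of the 2-Hopf algebra $\Vect_{\mathbb Z/p}$ has the nonsemisimple endomorphism category $\mathsf{Rep}(\mathbb Z/p)$.
\begin{itemize}
\item 2-categories, 2-functors, transformations and (co)algebra objects are weak, with invertible constraints. Monoidal functors are strong. Functors between linear categories are linear unless stated otherwise.
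\item $\TwoVec$ is the 2-category of finite semisimple categories. We take the Deligne product $M_1\boxtimes\dots\boxtimes M_n$ to consist of formal direct sums of \emph{pure tensors} $m_1\boxtimes\dots\boxtimes m_n$. Multilinear functors then extend to it on the nose, and natural transformations extend uniquely. The empty product is $\Vect$.
\item A \emph{finite semisimple 2-category} has Hom-categories in $\TwoVec$, both adjoints for all 1-morphisms, finite direct sums, splittings of separable monads, and finitely many simple objects up to equivalence. An object is simple if its identity 1-morphism is, and every object is a finite sum of simple ones \cite[\S1.4]{DR}. The definition is invariant under reversing 1-morphisms.
\item The \emph{homotopy category} $\ho\cC$ has the objects of $\cC$ and the isomorphism classes of its 1-morphisms. A left dual of $m$ has $\ev\colon m^*\otimes m\to1$ and $\coev\colon1\to m\otimes m^*$. In a monoidal 2-category the zigzag identities are required up to isomorphism, so duals in $\cC$ are duals in $\ho\cC$.
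\item A \emph{multifusion category} is a rigid monoidal finite semisimple category, possibly zero. A \emph{fusion 2-category} is a monoidal finite semisimple 2-category with left and right duals and simple unit.
\end{itemize}
Beyond standard category theory, the proof rests on one foundational result.

\begin{thm}[{\cite[Theorem 1.4.8]{DR}}]\label{Input}
If $A$ is multifusion, the 2-category $\Mod(A)$ of finite semisimple left $A$-module categories is finite semisimple.
\end{thm}

\section{Duals and antipodes for 1-categories}\label{OneCat}
Nothing in this section is assumed linear. Let $(H,\mu,\iota,\Delta,\epsilon)$ be a bialgebra in a symmetric monoidal category. In Sweedler notation, the \emph{shear map} of a left $H$-module $M$ is
\[
\theta_M\colon H\otimes M\to H\otimes M,\qquad h\otimes m\mapsto h_{(1)}\otimes h_{(2)}m .
\]

\begin{lem}\label{Shear}
If $H$ has an antipode, then every $\theta_M$ is invertible. If $\theta_H$ is invertible, then $H$ has an antipode.
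\end{lem}
\begin{proof}
For $f\colon H\to H$ put $\theta^f_M(h\otimes m)=h_{(1)}\otimes f(h_{(2)})m$. Then $\theta_M^{\iota\epsilon}=\id$ and $\theta^f_M\theta^g_M=\theta^{f*g}_M$, where $*$ is convolution. An antipode $S$ therefore gives the inverse $\theta_M^S$.

Conversely, let $\psi=\theta_H^{-1}$ and $S(h)=(\epsilon\otimes1)\psi(h\otimes1)$. Like $\theta_H$, the map $\psi$ commutes with the left coaction on the first factor and with right multiplication on the second. Hence
\[
\psi=(1\otimes\epsilon\otimes1)(\Delta\otimes1)\psi=\bigl(1\otimes(\epsilon\otimes1)\psi\bigr)(\Delta\otimes1)=\theta_H^S .
\]
Since $f(h)=(\epsilon\otimes1)\theta^f_H(h\otimes1)$ for every $f$, it follows that $S*\id=\iota\epsilon=\id*S$.
\end{proof}

\begin{lem}\label{Duals}
Let $U\colon C\to V$ be a monoidal functor which reflects isomorphisms and has a left adjoint $L$, with unit $\eta$. Let $m\in C$ be such that $Um$ has a left dual and $-\otimes m$ has a right adjoint $[m,-]$. Then $m$ has a left dual if and only if, for all $v\in V$, the transpose
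\[
\theta_{v,m}\colon L(v\otimes Um)\to Lv\otimes m
\]
of $\eta_v\otimes1$ is invertible.
\end{lem}
\begin{proof}
Write $e_n\colon[m,n]\otimes m\to n$ for the counit, and $\kappa_n\colon U[m,n]\to[Um,Un]$ for the transpose of $Ue_n$. Under the bijections
\[
V(v,U[m,n])\cong C(Lv\otimes m,n),\qquad V(v,[Um,Un])\cong C(L(v\otimes Um),n),
\]
postcomposition with $\kappa_n$ becomes precomposition with $\theta_{v,m}$. Indeed, both send $g\colon v\to U[m,n]$ to the transpose of $Ue_n\circ(g\otimes1)$. By the Yoneda lemma, all $\theta_{v,m}$ are invertible if and only if all $\kappa_n$ are.

If $m$ has a left dual, then $[m,n]=n\otimes m^*$, and $\kappa_n$ is invertible because $U$ preserves duals.

Conversely, suppose that all $\kappa_n$ are invertible. Let $\nu\colon m\otimes[m,1]\to[m,m]$ be the transpose of $1\otimes e_1$. The analogous map $\nu'$ for $Um$ is invertible, as $Um$ has a left dual. We have $\kappa_m\circ U\nu=\nu'\circ(1\otimes\kappa_1)$, both sides being the transpose of $1\otimes Ue_1$. Thus $U\nu$ is invertible, and so is $\nu$. Put $\ev=e_1$ and $\coev=\nu^{-1}j$, where $j\colon1\to[m,m]$ is the transpose of $\id_m$. Transposing $\nu\circ\coev=j$ gives $(1\otimes\ev)(\coev\otimes1)=\id_m$. Consequently the other zigzag $z\colon[m,1]\to[m,1]$ satisfies $e_1(z\otimes1)=e_1$, which forces $z=\id$.
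\end{proof}

\section{Reconstruction for 2-categories}\label{TwoCat}
The next statement is proved in Appendix \ref{AppRep}. Reversing 1-morphisms shows that it also holds for contravariant 2-functors.

\begin{lem}[Douglas--Reutter]\label{Rep}
If $\cC$ is a finite semisimple 2-category, every 2-functor $\cF\colon\cC\to\TwoVec$ is equivalent to $\Hom(p,-)$ for some $p\in\cC$.
\end{lem}

\subsection{The slice 2-category and 2-bialgebras}
It is convenient to allow morphisms of several variables from the start.

\begin{defn}
Let $(\cC_1,\cF_1),\dots,(\cC_n,\cF_n)$ and $(\cD,\cG)$ be objects of $\TwoSlice$, with $n\geq0$. Put $\cF(c_1,\dots,c_n)=\cF_1(c_1)\boxtimes\dots\boxtimes\cF_n(c_n)$.
\begin{itemize}
\item An \emph{$n$-ary 1-morphism} $(\cT,\tau)$ is a multilinear 2-functor $\cT\colon\prod_i\cC_i\to\cD$ with a natural equivalence $\tau\colon\cF\Rightarrow\cG\cT$.
\item A \emph{2-morphism} $(\sigma,\Sigma)\colon(\cT,\tau)\Rightarrow(\cT',\tau')$ is a transformation $\sigma\colon\cT\Rightarrow\cT'$ with an invertible modification $\Sigma\colon\cG\sigma\circ\tau\Rrightarrow\tau'$.
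\item A \emph{3-morphism} $(\sigma,\Sigma)\Rrightarrow(\sigma',\Sigma')$ is a modification $\Theta\colon\sigma\Rrightarrow\sigma'$ such that
\begin{equation}\label{Cone}
\Sigma'\cdot(\cG\Theta\circ\tau)=\Sigma .
\end{equation}
\end{itemize}
We regard $\tau$ as a family of multilinear functors $\prod_i\cF_i(c_i)\to\cG\cT(c_1,\dots,c_n)$, and compose by substitution. The case $n=1$ gives the morphisms of $\TwoSlice$. The tensor product of $n$ objects is the target of a universal $n$-ary 1-morphism, with the constraints induced by this universal property; see \cite{Her} and \cite[\S2.1]{Lur}. Its existence is part of Theorem \ref{PartOne}.
\end{defn}

\begin{lem}\label{Reflect}
For $(\cD,\cG)\in\TwoSlice$, the 2-functor $\cG$ reflects invertible 2-morphisms and equivalences. Hence parallel 3-morphisms are equal, all 3-morphisms are invertible, and every $\sigma$ as above is an equivalence.
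\end{lem}
\begin{proof}
A faithful functor between semisimple categories is exact and kills no nonzero kernel or cokernel, so it reflects isomorphisms. If $\cG f$ is an equivalence, then $\cG$ inverts the unit and counit of $f\dashv f^R$. These are therefore invertible, and $f$ is an equivalence. Finally, \eqref{Cone} determines $\cG\Theta$ and shows that it is invertible, while $\Sigma$ shows that $\cG\sigma$ is an equivalence.
\end{proof}

As in \cite{Gre}, nothing is lost by identifying 2-morphisms joined by a 3-morphism, and we do so. The $n$-ary 1-morphisms then form a groupoid $\TwoSlice(\cC_1,\dots,\cC_n;\cD)$. The category $\Fun^\otimes(B,A)$ of monoidal functors out of a rigid category $B$ is also a groupoid: the component of a monoidal transformation at $b^*$ is inverse to the dual of its component at $b$. So the direction chosen for 2-morphisms is immaterial.

\begin{lem}\label{Lift}
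Let $B$ be multifusion. Letting $B$ act on the values of $\cF$ gives an equivalence
\[
\Fun^\otimes(B,\End(\cF))\simeq\TwoSlice(\cC_1,\dots,\cC_n;\Mod(B)).
\]
\end{lem}
\begin{proof}
Module structures can be transported along equivalences, and module functor structures along natural isomorphisms. Transport along $\tau$ replaces any $(\cT,\tau)$ by an isomorphic 1-morphism with $\cU_B\cT=\cF$ and $\tau=\id$. Between two of these, transport along $\Sigma$ gives each 2-morphism a representative with $\cU_B\sigma=\id$ and $\Sigma=\id$. This representative is unique by \eqref{Cone}.

Such a $\cT$ consists of a $B$-action on each $\cF(c)$ and a module functor structure on each $\cF(f)$, for which the images of 2-morphisms and the constraints of $\cF$ are module transformations. For fixed $b\in B$, this last condition says that the functors $b\triangleright-$ and the isomorphisms $\cF(f)(b\triangleright-)\cong b\triangleright\cF(f)(-)$ form a transformation $\rho(b)\colon\cF\Rightarrow\cF$. Naturality in $b$ says that $\rho$ is a functor. The module functor axioms say that $\rho(b)\rho(b')\cong\rho(b\otimes b')$ and $\id\cong\rho(1)$ are modifications, and the module category axioms say that they make $\rho$ monoidal.

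In the same way, $\sigma$ is a family of module functor structures on the identities of the $\cF(c)$, compatible with the $\cF(f)$. This is exactly a monoidal isomorphism $\rho\cong\rho'$.
\end{proof}

\begin{lem}\label{Yoneda}
Let $A_1,\dots,A_n$ be multifusion and $\cU=\cU_{A_1}\boxtimes\dots\boxtimes\cU_{A_n}$. The action $A_1\boxtimes\dots\boxtimes A_n\to\End(\cU)$ is a monoidal equivalence.
\end{lem}
\begin{proof}
Restriction to pure tensors embeds $\End(\cU)$ fully faithfully in the category of all transformations $\prod_i\cU_{A_i}\Rightarrow\cU$ of 2-functors valued in ordinary categories. The 2-functor $\prod_i\cU_{A_i}$ is represented by $(A_1,\dots,A_n)$. By the Yoneda lemma, evaluation at $1\boxtimes\dots\boxtimes1$ is therefore a fully faithful functor $\End(\cU)\to A_1\boxtimes\dots\boxtimes A_n$. The action is a section of it up to isomorphism, so both are equivalences.
\end{proof}

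\begin{prop}\label{Objects}
For $(\cC,\cF)\in\TwoSlice$, the category $A=\End(\cF)$ is multifusion, and the tautological lift $\cK\colon\cC\to\Mod(A)$ of $\cF$ is an equivalence.
\end{prop}
\begin{proof}
By Lemma \ref{Rep} we may take $\cF=\Hom(p,-)$. The Yoneda lemma identifies $A$ with $\End(p)$, with the reversed product, acting by precomposition. Since 1-morphisms have adjoints, $A$ is multifusion. Moreover $\cK p$ is the regular module, generated by $\id_p$.

For $M\in\Mod(A)$, the 2-functor $\Hom_A(\cK-,M)$ takes values in $\TwoVec$ by Theorem \ref{Input}, so it is representable. Hence $\cK$ has a right 2-adjoint $\cR$. If $e\colon\cK\cR M\to M$ is the counit, the adjunction gives an equivalence
\[
\cK\cR M=\Hom(p,\cR M)\simeq\Hom_A(\cK p,M)\simeq M,\qquad f\mapsto(e\circ\cK f)(\id_p)\cong e(f).
\]
So $e$ is an equivalence. By a triangle identity, $\cK$ sends each component of the unit to an equivalence, and then so does $\cF=\cU_A\cK$. The unit is thus an equivalence by Lemma \ref{Reflect}.
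\end{proof}

\begin{thm}\label{PartOne}
$\Mod$ and $\End$ are inverse symmetric monoidal equivalences, contravariant on 1-morphisms, between multifusion categories and $\TwoSlice$.
\end{thm}
\begin{proof}
Lemmas \ref{Lift} and \ref{Yoneda} give, for all $n\geq0$, an equivalence
\begin{equation}\label{Multi}
\Fun^\otimes(B,A_1\boxtimes\dots\boxtimes A_n)\simeq\TwoSlice(\Mod(A_1),\dots,\Mod(A_n);\Mod(B)).
\end{equation}
It sends $\phi$ to $(M_1,\dots,M_n)\mapsto\phi^*(M_1\boxtimes\dots\boxtimes M_n)$. The case $n=1$ says that $\Mod$ is fully faithful, and it is essentially surjective by Proposition \ref{Objects}. For $n=1$ the equivalence of Lemma \ref{Lift} is $\rho\mapsto\rho^*\circ\cK$. It therefore exhibits $\End$ as adjoint, hence inverse, to $\Mod$, with the tautological unit and counit. On a 1-morphism $(\cT,\tau)$ this inverse transports the action, so it is $\eta\mapsto\tau^{-1}\circ\eta\cT\circ\tau$.

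The equivalences \eqref{Multi} respect substitution and permutation of variables. The comparison 2-morphisms are built from
\[
\phi_1^*M_1\boxtimes\dots\boxtimes\phi_n^*M_n\simeq(\phi_1\boxtimes\dots\boxtimes\phi_n)^*(M_1\boxtimes\dots\boxtimes M_n)
\]
and from the equivalences that rebracket or permute a Deligne product of modules together with the acting categories. When pure tensors act on pure tensors, each of these only rebrackets or permutes letters, and its module constraint is the identity. The two sides of any coherence condition for them thus agree on pure tensors. This agreement extends uniquely to a 3-morphism, so the condition holds.

On both sides of \eqref{Multi}, the tensor product and its constraints are those obtained by representing $n$-ary morphisms. Hence tensor products exist in $\TwoSlice$, the universal morphism being the external product $\phi=\id$, and $\Mod$ is a symmetric monoidal equivalence. Its inverse, unit and counit inherit symmetric monoidal structures.
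\end{proof}

\begin{rem*}
This is the tensor product used in \cite{Gre}. Indeed, the external product $\Mod(A_1)\times\Mod(A_2)\to\Mod(A_1\boxtimes A_2)$ is the universal bilinear 2-functor defining the 2-Deligne product \cite[\S3]{DecT}, and the constraints in \cite{Gre} are induced by that universal property.
\end{rem*}

The next lemma corresponds to \cite[Proposition 3.10]{Gre}. It is a comparison of definitions, carried out in Appendix \ref{AppAlg}.

\begin{lem}\label{Dictionary}
$\TwoSlice^\otimes$ is equivalent, over $\TwoSlice$, to the 2-category of algebra objects in $\TwoSlice$.
\end{lem}

A \emph{2-bialgebra} is a coalgebra object $(H,\Delta,\epsilon)$ in the 2-category of finite semisimple monoidal categories. Algebra objects in a symmetric monoidal 2-category are tensored factorwise, and a symmetric monoidal equivalence induces one on algebra objects. Theorem \ref{PartOne} therefore gives part (2).

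\begin{cor}[2-Bialgebra Reconstruction]\label{PartTwo}
$\Mod$ and $\End$ are inverse symmetric monoidal equivalences, contravariant on 1-morphisms, between multifusion 2-bialgebras and $\TwoSlice^\otimes$. The product on $\Mod(H)$ is $M\otimes N=\Delta^*(M\boxtimes N)$, with unit $\epsilon^*\Vect$.
\end{cor}

\subsection{Sweedler notation}
A 2-bialgebra is in particular an ordinary bialgebra in the symmetric monoidal 1-category $\ho\TwoVec$. A functor between finite semisimple categories is determined up to isomorphism by its effect on Grothendieck groups. So Sweedler notation in $\ho\TwoVec$ can be read literally, as a calculation in those groups.

\begin{defn}
A \emph{2-Hopf algebra} is a 2-bialgebra $H$ for which there exist a functor $S\colon H\to H$ and isomorphisms
\[
\otimes\circ(S\boxtimes1)\circ\Delta\;\cong\;\iota\circ\epsilon\;\cong\;\otimes\circ(1\boxtimes S)\circ\Delta ,
\]
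where $\iota$ is the unit. Equivalently, $H$ has an antipode in $\ho\TwoVec$.
\end{defn}

This is the definition in \cite{Gre}. It says that $\id_H$ is an invertible object of $\Fun(H,H)$ under convolution. Neuchl \cite{Neu} also imposes triangle identities on the two isomorphisms. As for any invertible object of a monoidal category, these can always be arranged, and they make the inverse unique up to unique isomorphism. Thus 2-Hopf algebras form a full sub-2-category of 2-bialgebras.

\begin{lem}\label{Rigid}
A 2-Hopf algebra $H$ is multifusion, and the 2-bialgebra $H^{\mathrm{cop}}$ with reversed comultiplication is again a 2-Hopf algebra.
\end{lem}
\begin{proof}
By Lemma \ref{Shear} in $\ho\TwoVec$, the functor $\theta_H(h\boxtimes m)=\Delta(h)\otimes(1\boxtimes m)$ is an equivalence. It is a right $H$-module functor for the action on the second factor. For $x\in H$, consider the composite of right $H$-module functors
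\[
H\xrightarrow{\;x\boxtimes-\;}H\boxtimes H\xrightarrow{\;\theta_H\;}H\boxtimes H\xrightarrow{\;\epsilon\boxtimes1\;}H .
\]
It sends $1$ to $(\epsilon\boxtimes1)\Delta(x)\cong x$. Each factor has both adjoints \emph{as a module functor}: the middle one is an equivalence, and the outer ones are images of 1-morphisms of $\TwoVec$ under the 2-functor $-\boxtimes H$. Evaluation at $1$ is a monoidal equivalence from right $H$-module endofunctors of $H$ to $H$. Hence $x$ has both duals.

Taking left duals permutes the classes of simple objects, and so defines an automorphism $d$ of $H$ in $\ho\TwoVec$. It reverses products and fixes the unit. It commutes with $\Delta$ and $\epsilon$, since monoidal functors preserve duals. For $\bar S=d^{-1}Sd$ we find
\[
d\bigl(\bar S(h_{(2)})h_{(1)}\bigr)=d(h_{(1)})\,S(d(h_{(2)}))=\epsilon(h)1,\qquad
d\bigl(h_{(2)}\bar S(h_{(1)})\bigr)=S(d(h_{(1)}))\,d(h_{(2)})=\epsilon(h)1 .
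\]
So $\bar S$ is an antipode for $H^{\mathrm{cop}}$.
\end{proof}

As for any bialgebra, the antipodes of $H$ and $H^{\mathrm{cop}}$ are mutually inverse, so $S$ is an equivalence.

\subsection{Duals and Antipodes}
\begin{prop}\label{HopfDuals}
A multifusion 2-bialgebra $H$ is a 2-Hopf algebra if and only if every object of $\Mod(H)$ has a left dual.
\end{prop}
\begin{proof}
We apply Lemma \ref{Duals} to the forgetful functor $\ho\Mod(H)\to\ho\TwoVec$. It is monoidal, reflects isomorphisms, and has the left adjoint $V\mapsto H\boxtimes V$. Every $V\in\TwoVec$ has the dual $V^{\mathrm{op}}$. For modules $M$ and $N$, the 2-functor $\Hom_H(-\otimes M,N)$ is representable by Theorem \ref{Input} and Lemma \ref{Rep}. Passing to isomorphism classes, $-\otimes M$ has a right adjoint on $\ho\Mod(H)$.

So $M$ has a left dual exactly when all $\theta_{V,M}$ are invertible. The functor underlying $\theta_{V,M}$ is
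\[
h\boxtimes v\boxtimes m\mapsto h\triangleright(1\boxtimes v\boxtimes m)=h_{(1)}\boxtimes v\boxtimes h_{(2)}m ,
\]
which is $\id_V\boxtimes\theta_M$ up to the order of the factors. Hence $M$ has a left dual exactly when $\theta_M$ is invertible in $\ho\TwoVec$. Since the regular module is one such $M$, Lemma \ref{Shear} finishes the proof.
\end{proof}

\begin{lem}\label{Faithful}
Every monoidal 2-functor $\cF$ from a fusion 2-category to $\TwoVec$ is locally faithful.
\end{lem}
\begin{proof}
Hom-categories are semisimple, so it suffices to show that $\cF f\neq0$ for each nonzero $f\colon b\to c$. Put $g=\ev\circ(1\otimes f)\colon c^*\otimes b\to1$. Since $f\cong(1\otimes g)(\coev\otimes1)$, we have $g\neq0$. The counit $gg^R\Rightarrow\id_1$ is then nonzero, and it has a section because $\id_1$ is simple. So the identity of $\cF(1)\simeq\Vect$ is a retract of $\cF(g)\cF(g^R)$, and $\cF g\neq0$. As $\cF g$ factors through $1\boxtimes\cF f$, we conclude that $\cF f\neq0$.
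\end{proof}

\begin{thm}[2-Hopf Reconstruction]
The equivalence of Corollary \ref{PartTwo} restricts to a symmetric monoidal equivalence between 2-Hopf algebras and fusion 2-categories with a monoidal 2-functor to $\TwoVec$.
\end{thm}
\begin{proof}
By Lemmas \ref{Rigid} and \ref{Faithful}, these are full sub-2-categories of the two sides of Corollary \ref{PartTwo}. It remains to match their objects.

If $\cC$ is fusion, then so is the monoidally equivalent $\Mod(\End(\cF))$. Hence $\End(\cF)$ is a 2-Hopf algebra by Proposition \ref{HopfDuals}.

Conversely, let $H$ be a 2-Hopf algebra. By Lemma \ref{Rigid} and Proposition \ref{HopfDuals}, both $\Mod(H)$ and $\Mod(H^{\mathrm{cop}})$ have left duals. The latter is $\Mod(H)$ with the reversed product, so $\Mod(H)$ also has right duals. The identity functor of the unit $\epsilon^*\Vect$ is nonzero and has only scalar endomorphisms, so the unit is simple. Thus $\Mod(H)$ is fusion.

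Finally, $\Vect$ is a 2-Hopf algebra, and $S\boxtimes S'$ is an antipode for $H\boxtimes H'$. So the restricted equivalence is symmetric monoidal.
\end{proof}

\appendix
\section{Calculations for 2-categories}\label{App}
\subsection{Representability}\label{AppRep}
A monad $R$ is \emph{separable} if its multiplication has a section as a map of $R$-bimodules. A \emph{splitting} of $R$ is an adjunction $f\dashv g$ whose counit has a section, with $gf\cong R$ as monads. We will twice use that a faithful functor between finite semisimple categories is monadic. This follows from Beck's theorem, since such a functor has a left adjoint, is exact, and reflects isomorphisms.

\begin{proof}[Proof of Lemma \ref{Rep}]
Let $q$ be the sum of a set of representatives of the simple objects of $\cC$, and let $x$ be the analogous sum in $\cF(q)$. Define a transformation
\[
\Phi_c\colon\Hom(q,c)\to\cF(c),\qquad f\mapsto\cF(f)x .
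\]
Every $y\in\cF(c)$ is a retract of some $\Phi_c(f)$. Indeed, $\id_c$ is a finite sum of composites $c\to q\to c$, and every object of $\cF(q)$ is a retract of a multiple of $x$. So the right adjoint $\Psi_c$ of $\Phi_c$ kills no nonzero object, and is monadic.

Let $u\colon c\to c'$ have left adjoint $u^L$. The mate $u\circ\Psi y\to\Psi\cF(u)y$ of the naturality constraint of $\Phi$ is invertible, because it induces the bijections
\[
\Hom(f,u\circ\Psi y)\cong\Hom(u^Lf,\Psi y)\cong\Hom(\cF(u^L)\Phi f,y)\cong\Hom(\Phi f,\cF(u)y)\cong\Hom(f,\Psi\cF(u)y).
\]
Thus $\Phi\dashv\Psi$ is an adjunction of transformations. By the Yoneda lemma, the monad $\Psi\Phi$ is $-\circ R$ for a monad $R$ on $q$. Hence $\cF(c)$ is equivalent, naturally in $c$, to the category $\Hom(q,c)_R$ of right $R$-modules.

In particular $B_R\simeq\cF(q)$ is a finite semisimple module over the multifusion category $B=\End(q)$. Its module endofunctors form a semisimple category by Theorem \ref{Input}, and this is the category of $R$-bimodules in $B$ \cite[Proposition 7.11.1]{EGNO}. So the bimodule epimorphism $R\circ R\to R$ has a section, and $R$ is separable.

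Choose a splitting $f\dashv g$ of $R$, with $f\colon q\to p$. The functor $-\circ f\colon\Hom(p,c)\to\Hom(q,c)$ is faithful, because $\id_p$ is a retract of $fg$. Its left adjoint is $-\circ g$, and the induced monad is $-\circ R$. Therefore $\Hom(p,c)\simeq\Hom(q,c)_R\simeq\cF(c)$, naturally in $c$.
\end{proof}

\subsection{Algebras in the slice}\label{AppAlg}
We use the definitions of monoidal 2-categories and their morphisms from \cite{GPS} and \cite[\S2.3]{SP}, orienting each structural equivalence as convenient.

\begin{proof}[Proof of Lemma \ref{Dictionary}]
An algebra structure on $(\cC,\cF)$ has a binary 1-morphism $(\otimes,\chi)$ and a nullary one $(I,i)$. Write $x\cdot y$ for $\chi(x,y)$. Its associator and unitors are 2-morphisms $(a,\omega)$, $(l,\gamma)$, $(r,\delta)$, where
\[
\omega\colon\cF(a)((x\cdot y)\cdot z)\cong x\cdot(y\cdot z),\qquad
\gamma\colon\cF(l)(i\cdot x)\cong x,\qquad
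\delta\colon\cF(r)(x\cdot i)\cong x .
\]
The first entries are a product, unit, associator and unitors for $\cC$. The second entries are the data of a monoidal structure on $\cF$, written on pure tensors, where the constraints of $\TwoVec$ only rebracket.

The pentagon and triangle axioms of the algebra ask for 3-morphisms $\pi$ and $\mu$, which serve as pentagonator and middle 2-unitor of $\cC$. Equation \eqref{Cone} for $\pi$ says that $\cF\pi$ identifies the two composites of $\omega$ leading from $((w\cdot x)\cdot y)\cdot z$ to $w\cdot(x\cdot(y\cdot z))$. For $\mu$ it says that $\cF\mu$ identifies the two composites leading from $(x\cdot i)\cdot y$ to $x\cdot y$. These are the two axioms of a monoidal 2-functor.

An algebra 1-morphism $(\cT,\tau)\colon(\cC,\cF)\to(\cD,\cG)$ carries 2-morphisms $(\chi_\cT,\Pi)$ and $(i_\cT,M)$, where
\[
\Pi\colon\cG(\chi_\cT)(\tau x\cdot\tau y)\cong\tau(x\cdot y),\qquad M\colon\cG(i_\cT)(i)\cong\tau(i).
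\]
Its three axioms ask for 3-morphisms $\omega_\cT,\gamma_\cT,\delta_\cT$, which complete the data of a monoidal 2-functor on $\cT$. The constraints of $\cG\cT$ are pasted from those of $\cG$ and from $\cG\omega_\cT,\cG\gamma_\cT,\cG\delta_\cT$. So the three instances of \eqref{Cone} are the three axioms making $(\tau,\Pi,M)$ a monoidal transformation $\cF\Rightarrow\cG\cT$. Likewise, the two axioms of an algebra 2-morphism $(\sigma,\Sigma)$ ask for 3-morphisms $\Pi_\sigma,M_\sigma$. These are the data of a monoidal transformation on $\sigma$, and the two instances of \eqref{Cone} say that $\Sigma$ is a monoidal modification.

Thus every object, 1-morphism and 2-morphism of $\TwoSlice^\otimes$ gives one of algebras, and composites on both sides are given by the same pastings. To go back, we must still supply the left and right 2-unitors of $\cC$ and check the axioms for $\cC$, $\cT$ and $\sigma$ themselves. We must also check that every 3-morphism between algebra 2-morphisms is a monoidal modification.

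In any algebra, the pentagon and triangle imply the other two unit triangles, by Kelly's argument \cite{Kel}. The 3-morphisms witnessing these are the missing 2-unitors. Each remaining axiom equates two parallel pastings of the 3-morphisms above with naturality and functoriality cells. Those cells are also 3-morphisms, because each $\Sigma$ is a modification and each $\tau$ is a transformation. Parallel 3-morphisms are equal by Lemma \ref{Reflect}, so all of these axioms hold. The comparison is therefore surjective on objects, and on each Hom-category it is surjective on objects and fully faithful.
\end{proof}

\end{document}
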